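\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\var}{var}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cst}[1]{\langle #1\rangle}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Tight Bounds for Simulating Finite Automata by Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every finite automaton can be converted into a context-free grammar in Chomsky normal form, and the grammar may need far fewer variables than the automaton has states.
The exact order of the saving is known for unary deterministic automata, but has remained open since 2002 for unary nondeterministic automata and for larger alphabets.
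We settle both cases.
For unary nondeterministic automata with $n$ states, $\Theta(\sqrt{n/\log n})$ variables are sufficient and in the worst case necessary.
The previous bounds were $O(\sqrt{n\log n})$ and $\Omega(n^{1/3})$.
Over two letters, the worst case is $\Theta(n)$ variables even for deterministic automata, where the previous lower bound was $\Omega(n/\log n)$.
As consequences we obtain tight bounds for regular expressions and for pushdown automata with one state.
\end{abstract}

\section{Introduction}

A regular language can be described by a finite automaton or by a context-free grammar with productions of the form
\begin{equation}\label{eq:cnf}
X\to YZ \qquad\text{and}\qquad X\to a\enspace,
\end{equation}
where $X,Y,Z$ are variables and $a$ is a letter.
Such a grammar is in \emph{Chomsky normal form}.
Comparing the sizes of such descriptions is a classical topic in descriptional complexity~\cite{MF71}.
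Over a fixed alphabet, the textbook conversion turns an automaton with $n$ states into a grammar with $n+O(1)$ variables.
It makes no use of the ability of a grammar to branch, and so one may ask how many variables are really needed.

Domaratzki, Pighizzini, and Shallit~\cite{DPS02} answered this question for deterministic automata (DFAs) over a \emph{unary}, i.e., one-letter, alphabet: the worst case is $\Theta(n^{1/3})$.
Their bounds left a gap in each of the two remaining cases, unary nondeterministic automata (NFAs) and automata over at least two letters.

In this paper we close both gaps.
Our main result is that the worst case for unary NFAs is $\Theta(\sqrt{n/\log n})$.
A unary NFA is a directed graph, and its language is a set of walk lengths.
For the upper bound, we show that a walk that is shortest in its residue class can be replaced by a short walk together with copies of a single cycle.
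This confines the cost of the simulation, up to lower-order terms, to the periods of the language.
There can be order $\sqrt n$ distinct periods, which is too many to give each its own variable.
We let periods share variables by means of an arithmetic fact: the integers up to $G$ are all found among the divisors of $O(G/\log G)$ integers of size at most $G^{1.6}$.

For the lower bound, we show that prime periods of comparable size admit only a bounded amount of sharing.
The set of integers with a prime factor in $(G/2,G]$ needs $\Omega(G/\log G)$ variables, whatever the number of productions.
The proof cuts a derivation tree at a random node and shows that the variable found there almost determines a prime factor of the derived integer.

Our second result is that over two letters there is no asymptotic saving: some DFAs with $n$ states need $\Omega(n)$ variables.

To the best of our knowledge, the previous bounds are as follows.
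For unary NFAs, the upper bound $O(n^{2/3})$ of~\cite{DPS02} was improved to $O(\sqrt{n\log n})$ by Gawrychowski~\cite{Gaw11}, in his work on the normal form of Chrobak~\cite{Chr86}.
The lower bound was the bound $\Omega(n^{1/3})$ inherited from DFAs.
For larger alphabets, the lower bound was $\Omega(n/\log n)$~\cite{DPS02}.
\begin{center}
\begin{tabular}{l|ccc}
 & previous lower bound & previous upper bound & this paper\\ \hline
unary NFAs & $\Omega(n^{1/3})$ & $O(\sqrt{n\log n})$ & $\Theta(\sqrt{n/\log n})$\\
DFAs or NFAs, $\ge2$ letters & $\Omega(n/\log n)$ & $O(n)$ & $\Theta(n)$
\end{tabular}
\end{center}

Section~\ref{sec:prelim} fixes notation and collects elementary tools.
Section~\ref{sec:outline} divides the proof of the unary upper bound into steps, which are carried out in Sections~\ref{sec:unmarked}, \ref{sec:red}, and~\ref{sec:periods} and combined in Section~\ref{sec:upper}.
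Section~\ref{sec:lower} contains the matching lower bound, and Section~\ref{sec:binary} the lower bound over two letters.
In Section~\ref{sec:applications} we transfer the results to other kinds of descriptions.

\section{Preliminaries}\label{sec:prelim}

We write $\IN=\{0,1,2,\dots\}$, and $A+B=\{a+b\mid a\in A,\ b\in B\}$ for sets of integers.
Logarithms are to base~$2$.
The parameters $n$, $G$, and $N$ are always assumed to be sufficiently large.

\subsection{Automata and walks}

We identify the unary word $a^m$ with the integer $m$.
A unary NFA is then a directed graph with an initial node and a set of final nodes.
A walk $W$ is \emph{accepting} if it leads from the initial node to a final node, and its \emph{length} $\ell(W)$ is its number of edges.
The language of the NFA is the set of lengths of accepting walks.

A \emph{path} is a possibly empty walk without repeated nodes.
A \emph{cycle} is a nonempty closed walk in which only the first and last nodes coincide.
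We identify cycles that differ by a rotation.
If a cycle shares a node with a walk, then any number of copies of the cycle can be inserted into the walk.

Long paths and cycles can be hit by few nodes, a device familiar from Ullman and Yannakakis~\cite{UY91}.

\begin{lemma}\label{lem:hit}
Given at most $n^2$ subsets of a set of size $n$, each with at least $s$ elements, some set of $O((n/s)\log n)$ elements intersects all of them.
\end{lemma}
\begin{proof}
A sample of $\lceil 3(n/s)\ln n\rceil$ independent uniform elements misses a given subset with probability at most $n^{-3}$.
\end{proof}

\subsection{Grammars}

For a language $L$, let $\var(L)$ be the least number of variables in a grammar of the form~\eqref{eq:cnf} that generates the nonempty words of $L$.
Generating the empty word as well would cost at most one more variable.

In upper bounds we allow all productions whose right-hand side has length at most two.
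This is harmless: the standard conversion of such a grammar into the form~\eqref{eq:cnf} adds one variable per letter, and it removes empty and unit productions without adding variables.

In a unary grammar, every variable $X$ generates a set $[X]\subseteq\IN$.
We write productions additively, as $X\to Y+Z$, $X\to Y$, $X\to1$, and $X\to0$.
The symbol $\cst j$ denotes a variable that generates $\{j\}$.
Given $\cst0$ and $\cst j$, the constants $\cst{2j},\dots,\cst{sj}$ cost one variable each.
A single constant $\cst T$ costs $O(1+\log T)$ variables, by doubling.

\subsection{Tables}

A \emph{table} is a finite set of generalized productions $X\to f+Y$ with $f\in\IN$.
The next lemma extends the construction of~\cite{DPS02} for finite sets, which is the case $K_1=K_2=1$.

\begin{lemma}\label{lem:table}
Consider a table with $K_1$ different variables on the left, $K_2$ different variables on the right, and all offsets $f$ less than $F$.
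It can be replaced by ordinary productions at the cost of
\[ O\big(K_1+K_2+(K_1K_2F)^{1/3}\big) \]
new variables.
\end{lemma}
\begin{proof}
Let $s=\lceil(K_1K_2F)^{1/3}\rceil$, $b_1=\lceil s/K_1\rceil$, and $b_2=\lceil s/K_2\rceil$.
Since $b_1b_2s\ge F$, each offset has a unique expansion $f=i+b_2j+b_2sl$ with $0\le i<b_2$, $0\le j<s$, and $0\le l<b_1$.
The constants $\cst i$, $\cst{b_2j}$, and $\cst{b_2sl}$ cost $O(s)$ variables.
For each left variable $X$ and each $l$, add a variable $X_l$ and the production $X\to\cst{b_2sl}+X_l$.
For each right variable $Y$ and each $i$, add a variable $Y^i$ and the production $Y^i\to\cst i+Y$.
These are $K_1b_1+K_2b_2\le 2s+K_1+K_2$ variables.
Finally, replace $X\to f+Y$ by $X_l\to\cst{b_2j}+Y^i$.
This production determines $X$, $Y$, and all three digits of $f$, so the original variables generate the same sets as before.
\end{proof}

\subsection{Primes}

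We use two standard facts; see, e.g.,~\cite{MV07}.
First, the number of primes up to $x\ge2$ is $O(x/\log x)$, and for large $x$ the number of primes in $(x/2,x]$ is $\Theta(x/\log x)$.
Second, uniformly in $x\ge1$ and $z\ge2$,
\begin{equation}\label{eq:sieve}
\#\{1\le r\le x\mid r\text{ has no prime factor less than }z\}=O\Big(1+\frac{x}{\log z}\Big)\enspace.
\end{equation}

\section{Strategy Outline}\label{sec:outline}

Until the end of Section~\ref{sec:upper}, we fix a unary NFA with $n$ nodes and language $L$.
We build a grammar for $L$ in four steps.

\begin{enumerate}
\item \emph{Packing short cycles.}
Let $\Lambda=\lfloor n^{0.51}\rfloor$.
Fix a maximal family of node-disjoint cycles of length at most $\Lambda$, and call these cycles and their nodes \emph{marked}.
The set $P$ of lengths of marked cycles satisfies
\begin{equation}\label{eq:sum}
\sum_{g\in P}g\le n\enspace.
\end{equation}
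Let $L_0$ be the set of lengths of accepting walks without marked nodes.
For $g\in P$, let $L_g$ be the set of lengths of accepting walks that meet a marked cycle of length $g$.
Then $L=L_0\cup\bigcup_{g\in P}L_g$, and $L_g+g\subseteq L_g$.

\item \emph{Unmarked walks.}
A walk without marked nodes cannot return to a node quickly.
It can therefore be rerouted so that it frequently visits a small set of nodes, and one table describes its moves between these nodes.

\item \emph{Walk reduction.}
The set $L_g$ is determined by its least element in each residue class modulo $g$.
These elements can be too large for a table.
We show that each is a small number plus a multiple of the length of one cycle.

\item \emph{Common periods.}
It remains to add multiples of the periods $g\in P$.
We do so with $O(\sqrt{n/\log n})$ common multiples in place of the periods themselves.
\end{enumerate}

All parts of the grammar other than these common multiples will cost only $O(n^{0.499})$ variables.

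\section{Unmarked Walks}\label{sec:unmarked}

We begin with step~2.

\begin{proposition}\label{prop:unmarked}
Some grammar with $O(n^{0.499})$ variables generates a set $L'$ with $L_0\subseteq L'\subseteq L$.
\end{proposition}
\begin{proof}
By maximality of the marked family, every cycle of length at most $\Lambda$ has a marked node.
Hence a walk of length $\Lambda$ without marked nodes is a path.
For each ordered pair of nodes joined by such a walk, fix one as a representative.
By Lemma~\ref{lem:hit}, some set $H_0$ of $O(n^{0.49}\log n)$ nodes meets all representatives.

Take a start variable $S_0$ and a variable $X_v$ for each $v\in H_0$.
For $0\le f\le2\Lambda$ and $u,v\in H_0$, put the following productions into a table:
\begin{align*}
S_0&\to f+X_v &&\text{if a walk of length $f$ leads from the initial node to $v$,}\\
X_u&\to f+X_v &&\text{if a walk of length $f$ leads from $u$ to $v$,}\\
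X_u&\to f+\cst0 &&\text{if a walk of length $f$ leads from $u$ to a final node,}\\
S_0&\to f+\cst0 &&\text{if $f\in L$.}
\end{align*}
Every derivation from $S_0$ yields an accepting walk, so $[S_0]\subseteq L$.

Conversely, cut an accepting walk without marked nodes into pieces of length $\Lambda$ and a shorter last piece.
If there is no full piece, then the last kind of production generates its length.
Otherwise, replace each full piece by its representative and choose a visit to $H_0$ in each.
These visits cut the new walk into parts of length at most $2\Lambda$.
Thus $L_0\subseteq[S_0]$.

The table has $K_1,K_2=O(n^{0.49}\log n)$ and $K_1K_2F=O(n^{1.49}\log^2n)$, so Lemma~\ref{lem:table} gives the bound.
\end{proof}

\section{Walk Reduction}\label{sec:red}

We turn to step~3.
Charron-Bost, F\"ugger, and Nowak~\cite{CFN12} shorten a walk by deleting cycles while keeping a prescribed node and the residue of the length modulo $g$.
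By the pigeonhole principle they arrive at length $O(gn)$.
We also need to know how often each cycle is used.
We therefore combine their reduction with the exchange argument for integer cones of Eisenbrand and Shmonin~\cite{ES06}, in the lexicographic form used by Klein~\cite{Kle22}.
The point that requires care is that an exchange must leave the walk connected.

\begin{lemma}\label{lem:red}
Let $k$ be a node and $g$ a positive integer.
Among the lengths of accepting walks through $k$, let $m$ be the least in its residue class modulo $g$.
Then there are an accepting walk $W_0$ through $k$, cycles $C_1,\dots,C_r$ that each share a node with $W_0$, and positive integers $y_1,\dots,y_r$, where $r\ge0$, such that
\[
m=\ell(W_0)+\sum_{i=1}^r y_i\,\ell(C_i)\enspace,\qquad
\ell(W_0)\le 2n(1+\log g)\enspace,\qquad
\prod_{i=1}^r(y_i+1)\le g\enspace.
\]
\end{lemma}
\begin{proof}
Take an accepting walk of length $m$ through $k$ and split it at a visit to $k$.
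Delete cycles from the two parts until both are paths.
Their concatenation $B$ is an accepting walk through $k$ with $\ell(B)<2n$.

Consider vectors $x=(x_C)$ of nonnegative integers indexed by the cycles of the graph, and let $\ell(x)=\sum_Cx_C\,\ell(C)$.
The \emph{intersection graph} of $x$ has as vertices $B$ and the cycles in the support of $x$.
Two vertices are adjacent if they share a node.
Call $x$ \emph{admissible} if this graph is connected.
In that case we can insert the cycles into $B$ along a spanning tree, and obtain an accepting walk of length $\ell(B)+\ell(x)$ that visits all nodes of $B$ and of these cycles.
The vector that counts the deleted cycles is admissible, because each deleted cycle shares a node with $B$ or with a cycle deleted later.

Order the vectors by $\ell(x)$, breaking ties lexicographically.
This total order is invariant under translation.
Let $x$ be the least admissible vector with $\ell(B)+\ell(x)\equiv m\pmod g$.
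By minimality of $m$, we have $\ell(B)+\ell(x)=m$.
Take a breadth-first search tree of its intersection graph, rooted at $B$.
Let $x^0$ be the indicator vector of the cycles that are inner vertices of this tree, and let $y=x-x^0$.
Every vector that is coordinatewise at least $x^0$, and whose support lies in that of $x$, is admissible.

Suppose that two different vectors $z$ and $z'$, both coordinatewise between $0$ and $y$, satisfy $\ell(z)\equiv\ell(z')\pmod g$.
Say that $z'$ precedes $z$.
Then $x-z+z'$ is admissible, has the same residue as $x$, and precedes $x$, a contradiction.
Hence all these vectors have different residues, and $\prod_C(y_C+1)\le g$.

Every cycle that is a leaf has $y_C\ge1$, so at most $\log g$ cycles are leaves.
In a breadth-first search tree, two cycles whose depths differ by at least two are node-disjoint.
Thus the cycles of odd depth on one branch have total length at most $n$, and so do those of even depth.
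It follows that $\ell(x^0)\le2n\log g$.
Let $W_0$ be the walk obtained from $x^0$, and let the $C_i$ and $y_i$ be given by the nonzero coordinates of $y$.
Each $C_i$ shares a node with its parent in the tree, and hence with $W_0$.
\end{proof}

Only one of the multiplicities $y_i$ can exceed $\sqrt g$.
If the corresponding cycle is long, we route it through a small set of nodes.
For each node $u$ and each $c>n^{0.9}$ such that $u$ lies on a cycle of length $c$, fix one such cycle as a representative.
By Lemma~\ref{lem:hit}, some set $H_1$ of $O(n^{0.1}\log n)$ nodes meets all these representatives.

For $v\in H_1$, let $\Gamma_v$ be the submonoid of $\IN$ generated by the lengths of the cycles through $v$.
For $g\in P$, let $L_{g,v}$ be the set of lengths of accepting walks that visit $v$ and meet a marked cycle of length $g$.
Set
\[
D=\bigcup_{g\in P}\Big(\big(L_g\cap[0,n^{1.42}]\big)+g\IN\Big)\enspace,\qquad
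D_v=\bigcup_{g\in P}\Big(\big(L_{g,v}\cap[0,n^{1.3}]\big)+g\IN\Big)\enspace.
\]

\begin{proposition}\label{prop:marked}
$\displaystyle\bigcup_{g\in P}L_g=D\cup\bigcup_{v\in H_1}(D_v+\Gamma_v)$.
\end{proposition}
\begin{proof}
The right side is contained in the left side, by insertion of cycles.
For the converse, let $m\in L_g$ be least in its residue class modulo $g$.
We have to show that the right side contains $m+g\IN$.

Some accepting walk of length $m$ visits a node $k$ on a marked cycle of length $g$.
All lengths of accepting walks through $k$ belong to $L_g$, so Lemma~\ref{lem:red} applies to $m$.
Number the cycles so that $y_1$ is the largest multiplicity.
The product bound gives $r\le\log g$, $y_1<g$, and $y_i<\sqrt g$ for $i\ge2$.
Since $g\le n^{0.51}$,
\[
b:=\ell(W_0)+\sum_{i\ge2}y_i\,\ell(C_i)=O(n^{1.255}\log n)\enspace.
\]
If $r=0$ or $\ell(C_1)\le n^{0.9}$, then $m\le b+n^{1.41}\le n^{1.42}$, and so $m+g\IN\subseteq D$.

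Otherwise let $c=\ell(C_1)$, and let $u$ be a common node of $C_1$ and $W_0$.
The representative cycle for $u$ and $c$ contains a node $v\in H_1$.
Insert into $W_0$ one copy of this cycle and $y_i$ copies of $C_i$ for each $i\ge2$.
The resulting walk visits $k$ and $v$, and its length is $b+c\le n^{1.3}$.
Hence $b+c+g\IN\subseteq D_v$.
Moreover $m-(b+c)=(y_1-1)c\in\Gamma_v$, and so $m+g\IN\subseteq D_v+\Gamma_v$.
\end{proof}

\section{Common Periods}\label{sec:periods}

Step~4 rests on the following covering property of the integers.

\begin{theorem}\label{thm:cover}
There is a set of $O(G/\log G)$ positive integers, each at most $G^{1.6}$, such that every positive integer $g\le G$ divides one of them.
\end{theorem}

The number of integers is optimal up to a constant factor, since none of them has two prime factors in $(G/2,G]$.
In the proof we absorb the very small primes into one fixed factor, and then replace each of the two smallest remaining prime factors of $g$ by a product of nearby primes.

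\begin{proof}
Let $\lambda=\log G$, $y=\sqrt\lambda$, and $e=\lceil\log\lambda\rceil$.
Let $A=\prod_{p\le y}p^e$, where $p$ runs over primes.
Then $A\le y^{ye}\le G^{0.1}$.

The number of $g\le G$ that are divisible by the $(e+1)$th power of a prime is at most $G\sum_pp^{-e-1}=O(G/\lambda)$.
We put these integers into our set.
Every other $g\le G$ divides $Ag'$ for some $g'\le G$ whose prime factors all exceed $y$.
We also put in the $O(G/\lambda)$ integers $Ag'$ for which $g'$ is $1$ or a prime up to $G$.
In the remaining case
\[ g'=pqr\enspace, \]
where $p$ and $q$ are primes, $y<p\le q$, and $r$ has no prime factor less than $q$.

For each integer $t\ge1$, partition the primes in $[2^t,2^{t+1})$ into as few blocks as possible, each with at most $1+\lfloor\lambda/(4t+4)\rfloor$ primes.
As there are $O(2^t/t)$ such primes, the number of blocks is $O(1+2^t/\lambda)$.
Let $\pi(p)$ be the product of the block of $p$.
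It is a multiple of $p$, and $\pi(p)\le p\,G^{1/4}$.
We put the integer $A\,\pi(p)\,\pi(q)\,r$ into our set.
It is a multiple of $Ag'$ and is at most $AG^{3/2}\le G^{1.6}$.

To count these integers, let $p\in[2^t,2^{t+1})$ and $q\in[2^u,2^{u+1})$.
Then
\begin{equation}\label{eq:range}
1\le t\le u\enspace,\qquad 2^t>y/2\enspace,\qquad t+u\le\lambda\enspace.
\end{equation}
Given $t$ and $u$, there are $O\big(1+G/(2^{t+u}u)\big)$ possibilities for $r$, by~\eqref{eq:sieve}.
Hence the number of triples $(\pi(p),\pi(q),r)$ is $O(\Sigma_1+G\,\Sigma_2)$, where
\[
\Sigma_1=\sum_{t,u}\Big(1+\frac{2^t}\lambda\Big)\Big(1+\frac{2^u}\lambda\Big)\enspace,\qquad
\Sigma_2=\sum_{t,u}\frac1u\Big(2^{-t}+\frac1\lambda\Big)\Big(2^{-u}+\frac1\lambda\Big)\enspace,
\]
and both sums range over~\eqref{eq:range}.
In this range $\sum2^u\le2G$ and $\sum2^{t+u}\le2\lambda G$.
Therefore $\Sigma_1\le\lambda^2+6G/\lambda$.
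In $\Sigma_2$, the sum of $2^{-t}+1/\lambda$ over $t$ is at most $4/y+u/\lambda$, and so
\[
\Sigma_2\le\sum_{\log(y/2)<u\le\lambda}\Big(\frac4{yu}+\frac1\lambda\Big)\Big(2^{-u}+\frac1\lambda\Big)
=O\Big(\frac1{y^2}+\frac{\log\lambda}{y\lambda}+\frac1\lambda\Big)=O\Big(\frac1\lambda\Big)\enspace.
\]
The set thus has $O(G/\lambda)$ elements.
\end{proof}

In a grammar, a multiple of a period can stand in for the period itself.

\begin{proposition}\label{prop:periodic}
Let $\cM$ be a nonempty set of positive integers that are at most $Q$, and let $T$ be a positive integer.
Let each of $E_1,\dots,E_K$ be a union of progressions $b+g\IN$ such that $0\le b\le T$ and $g$ divides a member of $\cM$.
Then some grammar with
\[ O\Big(K+|\cM|+\sqrt Q+(KT)^{1/3}+(K|\cM|Q)^{1/3}\Big) \]
variables has, for each $i$, a variable that generates $E_i$.
\end{proposition}
\begin{proof}
By writing the members of $\cM$ with two digits in base $\lceil\sqrt Q\rceil+1$, we obtain all constants $\cst M$, $M\in\cM$, with $O(\sqrt Q+|\cM|)$ variables.
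The productions $Y_M\to0$ and $Y_M\to\cst M+Y_M$ give $[Y_M]=M\IN$.
For each $i$, take variables $X_i$ and $X_i'$ and the production $X_i\to\cst T+X_i'$.
Add the two tables
\begin{align*}
X_i&\to f+\cst0 &&\text{for $f\in E_i$ with $f<T$,}\\
X_i'&\to f+Y_M &&\text{for $M\in\cM$ and $0\le f<M$ with $T+f+M\IN\subseteq E_i$.}
\end{align*}
Then $[X_i]\subseteq E_i$, and $[X_i]$ contains the elements of $E_i$ below $T$.
Let $m\ge T$ lie in one of the progressions $b+g\IN$ of $E_i$.
Choose a multiple $M\in\cM$ of $g$, and let $f$ be the remainder of $m-T$ modulo $M$.
All elements of $T+f+M\IN$ are at least $b$ and are congruent to $m$ modulo $g$, so they belong to $E_i$.
Hence $m\in[X_i]$.
Lemma~\ref{lem:table}, applied to each table, gives the number of variables.
\end{proof}

\section{Unary Upper Bound}\label{sec:upper}

We can now assemble the grammar.
Let $G=\lceil\sqrt{n\log n}\rceil$.
Let $\cM$ consist of the integers of Theorem~\ref{thm:cover} and the elements of $P$ that exceed $G$.
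By~\eqref{eq:sum}, there are at most $n/G$ of the latter.
Thus
\[ |\cM|=O\Big(\frac G{\log G}+\frac nG\Big)=O\big(\sqrt{n/\log n}\big)\enspace. \]
Every $g\in P$ divides a member of $\cM$, and all members are at most $Q=n^{0.81}$.

We apply Proposition~\ref{prop:periodic} twice: to the set $D$, with $K=1$ and $T=\lceil n^{1.42}\rceil$, and to the sets $D_v$, with $K=|H_1|=O(n^{0.1}\log n)$ and $T=\lceil n^{1.3}\rceil$.
In both cases $KT$ and $K|\cM|Q$ are $O(n^{1.42})$.
So we obtain variables for $D$ and all $D_v$ at a total cost of $O(|\cM|+n^{0.48})$.

Next, variables $Z_v$ with $[Z_v]=\Gamma_v$ are given by the productions $Z_v\to0$ and one table of productions $Z_v\to c+Z_v$, where $c$ ranges over the lengths of cycles through $v$.
This table has $K_1K_2F=O(n^{1.2}\log^2n)$ and costs $O(n^{0.41})$ variables.

Finally, one start variable generates the union of $D$, of the sets $D_v+\Gamma_v$, and of the set $L'$ from Proposition~\ref{prop:unmarked}.
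By Proposition~\ref{prop:marked}, this union is $L$.
We have proved:

\begin{theorem}[Unary Upper Bound]\label{thm:upper}
If $L$ is accepted by a unary NFA with $n$ states, then
\[ \var(L)=O\big(\sqrt{n/\log n}\big)\enspace. \]
\end{theorem}

This improves Gawrychowski's bound~\cite{Gaw11} by a factor of order $\log n$.
The next section shows that no further asymptotic improvement is possible.

\section{Unary Lower Bound}\label{sec:lower}

Let $G$ be a large integer, let $\cP$ be the set of primes in $(G/2,G]$, and let
\[ U_G=\{m\ge1\mid m\text{ is divisible by some }p\in\cP\}\enspace. \]
We show that $\var(U_G)=\Omega(|\cP|)$.
As is usual in lower bounds for grammars (see, e.g., Filmus~\cite{Fil11}), we exchange subtrees of derivation trees.
The difficulty is that $U_G$ has density of order $1/\log G$, so that a few wrong exchanges can all land in $U_G$ by accident.
We need a cut at which both the subtree and its context take many values.

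Set $T=G^{63}$.
Since $(G/2)^{64}>T$, a nonzero integer of absolute value at most $T$ has at most $63$ prime factors in $\cP$.
Let $\sigma=\sum_{p\in\cP}1/p$, so that $|\cP|/G\le\sigma=o(1)$.
Let $I$ be the set of integers in $[1,T]$ that are divisible by exactly one prime in $\cP$.
Then
\[ |I|\ge\sigma T-|\cP|-\sigma^2T\ge\frac{|\cP|\,T}{2G}\ge\frac TG\enspace. \]
In particular, if $w$ is uniformly distributed on $I$, then
\begin{equation}\label{eq:oneprime}
\Pr[\,p\text{ divides }w\,]\le\frac{2T/G}{|I|}\le\frac4{|\cP|}\qquad\text{for every }p\in\cP\enspace.
\end{equation}

The first lemma provides the cut.

\begin{lemma}\label{lem:cut}
For every grammar in Chomsky normal form that generates $U_G$, there is a random triple $(w,X,x)$, where $X$ is a variable and $1\le x\le w$, with the following properties.
\begin{enumerate}
\item[(a)] The integer $w$ is uniformly distributed on $I$.
\item[(b)] Always $x\in[X]$ and $(w-x)+[X]\subseteq U_G$.
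\item[(c)] For every integer $j$, we have $\Pr[x=j]\le3/G^2$ and $\Pr[w-x=j]\le G^5/T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a derivation tree for each $w\in I$.
We regard it as a binary tree labeled by variables.
The \emph{value} of a node is the integer derived from it, so leaves have value $1$.

We select one node in every tree in each of $R=G^2$ rounds.
Every integer carries a \emph{load}, initially $0$, and each selection adds $1/|I|$ to the load of the value of the selected node.
At the start of a round, let $F$ consist of $1$ and all integers with load at least $1$.
If $w\in F$, select the root of the tree of $w$.
Otherwise, descend from the root for as long as some child has its value outside $F$, always moving to such a child, and select the node reached.
Its value is outside $F$, so it is not a leaf, and the values of both its children are in $F$.

One round distributes a total load of $1$.
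An integer thus receives less than $2$ in the rounds in which it is outside $F$, and at most $R/|I|\le1$ in the other rounds.
So all final loads are at most $3$.
The sets $F$ increase and never have more than $R+1$ elements.
All selected values lie in $F\cup(F+F)$ for the last set $F$, and so there are at most $(R+1)(R+4)/2\le G^4$ of them.

Choose $w\in I$ and a round uniformly and independently.
Let $X$ and $x$ be the label and the value of the node selected for $w$ in that round.
Then (a) holds, and (b) follows by replacing the subtree at this node.
The probability that $x=j$ is the final load of $j$ divided by $R$, which is at most $3/G^2$.
The event $w-x=j$ confines $w$ to at most $G^4$ integers, so its probability is at most $G^4/|I|\le G^5/T$.
\end{proof}

The second lemma bounds the number of accidents.

\begin{lemma}\label{lem:accident}
Let $\cQ\subseteq\cP$, and let $\nu$ be a probability distribution on $\{1,\dots,T\}$.
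Suppose that every integer has mass at most $1/|\cP|$, and that every residue class modulo a prime in $\cQ$ has mass at most $1/28$.
Then only $O(T/G^7)$ integers $a\in[0,T)$ satisfy
\begin{equation}\label{eq:covered}
\sum_{p\in\cQ}\nu(-a+p\IZ)\ge1\enspace.
\end{equation}
The implied constant is absolute.
\end{lemma}
\begin{proof}
For independent $x$ and $x'$ with distribution $\nu$,
\begin{equation}\label{eq:collision}
\sum_{p\in\cQ}\ \sum_{r=0}^{p-1}\nu(r+p\IZ)^2
=\mathbb E\,\#\{p\in\cQ\mid p\text{ divides }x-x'\}
\le|\cP|\Pr[x=x']+63\le64\enspace.
\end{equation}
Let $\theta=G^{-1/4}$.
Call a residue class modulo a prime in $\cQ$ \emph{heavy} if its mass exceeds $\theta$, and \emph{light} otherwise.
If~\eqref{eq:covered} holds, then the heavy or the light classes contribute at least $1/2$ to the sum.

\medskip
\emph{Heavy classes.}
By~\eqref{eq:collision}, there are at most $64\sqrt G$ heavy classes in all.
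If they contribute at least $1/2$, then $-a$ lies in heavy classes for $14$ different primes.
By the Chinese remainder theorem, the number of such $a$ is at most
\[ (64\sqrt G)^{14}\Big(\frac T{(G/2)^{14}}+1\Big)=O(T/G^7)\enspace. \]

\medskip
\emph{Light classes.}
Let $f_p(a)=\nu(-a+p\IZ)$ if this class is light, and $f_p(a)=0$ otherwise.
By the \emph{mean} of a periodic function we understand its average over a period.
Let $\varphi_p$ be $f_p$ minus its mean, so that $|\varphi_p|\le\theta$.
The mean of $f_p$ is at most $1/p$, and $\sigma\le1/4$.
So if the light classes contribute at least $1/2$, then $\sum_p\varphi_p(a)\ge1/4$.
By~\eqref{eq:collision}, the means of the functions $\varphi_p^2$ add up to at most $128/G\le\theta^2$.

Expand $(\sum_p\varphi_p)^{28}$ into at most $G^{28}$ products, and group them by the partition of the $28$ factors into sets with the same prime.
By the Chinese remainder theorem, the mean of a product factors over these sets.
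It vanishes if one of the sets is a singleton.
A partition into $j$ sets of size at least two contributes at most $\theta^{28-2j}(\theta^2)^j=G^{-7}$ in absolute value.
As the number of partitions is a constant, the mean of $(\sum_p\varphi_p)^{28}$ is $O(G^{-7})$.

Each product is bounded by $1$ in absolute value and has a period of at most $G^{28}$.
Its average over $[0,T)$ thus differs from its mean by at most $2G^{28}/T$.
These errors add up to at most $2G^{56}/T=2G^{-7}$.
By Markov's inequality, $\sum_p\varphi_p(a)\ge1/4$ holds for only $O(T/G^7)$ integers $a\in[0,T)$.
\end{proof}

\begin{proposition}\label{prop:primes}
$\var(U_G)=\Omega(G/\log G)$.
\end{proposition}
\begin{proof}
Consider a grammar in Chomsky normal form for $U_G$ with $h$ variables.
We may assume $h\le G$.
Let $(w,X,x)$ be as in Lemma~\ref{lem:cut}, and choose a variable $X_0$ with $\Pr[X=X_0]\ge1/h$.

We construct an event $\cE$ and a set $S\subseteq\cP$, starting from $\cE=\{X=X_0\}$ and $S=\emptyset$.
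As long as there are $p\in\cP\setminus S$ and $r$ with $\Pr[x\in r+p\IZ\mid\cE]>1/28$, add $p$ to $S$ and intersect $\cE$ with the event $x\in r+p\IZ$.
After $64$ steps, $x$ would be constant on $\cE$, and Lemma~\ref{lem:cut}(c) would give $28^{-64}/G\le3/G^2$, which is false for large $G$.
So the process stops with
\begin{equation}\label{eq:event}
|S|\le63\qquad\text{and}\qquad\Pr[\cE]\ge\frac{28^{-63}}h\ge\frac{28^{-63}}G\enspace.
\end{equation}
Let $\nu$ be the distribution of $x$ given $\cE$.
By Lemma~\ref{lem:cut}(c), each integer has mass $O(1/G)$, which is less than $1/|\cP|$.
Hence Lemma~\ref{lem:accident} applies to $\nu$ and $\cQ=\cP\setminus S$.

Consider an outcome in $\cE$ for which no prime in $S$ divides $w$, and let $a=w-x$.
Every $x'$ in the support of $\nu$ belongs to $[X_0]$, so $a+x'\in U_G$ by Lemma~\ref{lem:cut}(b).
For $p\in S$ we have $x'\equiv x$, and so $a+x'\equiv w\not\equiv0\pmod p$.
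Thus $a+x'$ is divisible by a prime in $\cQ$.
As this holds for all $x'$ in the support of $\nu$, the integer $a$ satisfies~\eqref{eq:covered}.

Only $O(T/G^7)$ integers $a\in[0,T)$ do so.
By Lemma~\ref{lem:cut}(c) and~\eqref{eq:event}, each of them equals $w-x$ with probability $O(G^6/T)$ given $\cE$.
Consequently, given $\cE$, some prime in $S$ divides $w$ with probability $1-O(1/G)\ge1/2$.
Together with~\eqref{eq:oneprime} and~\eqref{eq:event}, this yields
\[ \frac{28^{-63}}{2h}\le\Pr[\text{some prime in $S$ divides }w]\le\frac{4\cdot63}{|\cP|}\enspace. \]
Hence $h=\Omega(|\cP|)=\Omega(G/\log G)$.
\end{proof}

The set $U_G$ is accepted by an NFA that consists of an initial state and one cycle of length $p$ for each $p\in\cP$.
It has $O(G^2/\log G)$ states.
This is at most $n$ if $G=\lfloor c\sqrt{n\log n}\rfloor$ for a small constant $c>0$, and we obtain:

\begin{theorem}[Unary Lower Bound]\label{thm:lower}
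For every large $n$, some unary NFA with at most $n$ states accepts a language $L$ with
\[ \var(L)=\Omega\big(\sqrt{n/\log n}\big)\enspace. \]
\end{theorem}

\section{Unary vs.\ Binary Alphabets}\label{sec:binary}

Over one letter, a subword carries no information apart from its length.
Over two letters, a long subword can reveal where in the automaton it was read.
We show that the variables of a grammar must then account for every cycle of the automaton, and we construct an automaton in which this takes linearly many of them.

We use DFAs with a partial transition function $\delta$ in which all states are reachable and final.
One additional state makes such a DFA complete.
A word $z$ is \emph{readable} from a state $p$ if $\delta(p,z)$ is defined.
Two states, possibly equal, are \emph{$m$-confusable} if some word of length $m$ is readable from both.

\begin{lemma}\label{lem:feedback}
Let $L$ be the language of such a DFA.
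Suppose that, for some $m$, each state is $m$-confusable with at most $\kappa$ states.
Then some set of at most $(\kappa+\kappa^2)\var(L)$ states meets all cycles of the DFA.
\end{lemma}
\begin{proof}
Take a grammar for $L$ with $\var(L)$ variables.
For each variable $X$ that generates a word of length at least $m$, fix one such word $z_X$.
Let $A_X$ be the set of states from which $z_X$ is readable.
Let $B_X$ be the set of states that are $m$-confusable with $\delta(p,z_X)$ for some $p\in A_X$.
Then $|A_X|\le\kappa$ and $|B_X|\le\kappa^2$.
We claim that the union of all these sets meets every cycle.

Given a cycle, let $w_0$ lead from the initial state $q_0$ to it.
Extend $w_0$ to a word $w\in L$ with $|w|\ge3(|w_0|+m+1)$ by following the cycle.
A derivation tree of $w$ has a node that derives a factor $z$ with $|w|/3\le|z|\le2|w|/3$; it is found by descending to the larger child.
Let $X$ be its label, and write $w=uzv$ accordingly.
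The word $z_X$ is defined, and $uz_Xv\in L$.
In particular, $p=\delta(q_0,u)$ belongs to $A_X$.

If $|u|\ge|w_0|$, then $p$ lies on the cycle.
Otherwise $|v|\ge m$.
As $v$ is readable from both $\delta(p,z)$ and $\delta(p,z_X)$, the state $\delta(p,z)$ belongs to $B_X$.
It lies on the cycle because $|uz|\ge|w_0|$.
\end{proof}

Our automaton follows \emph{non-backtracking} walks in an undirected graph, i.e., walks that never immediately return along the edge just used.
The graph comes from a greedy construction of large girth in the manner of Erd\H os and Sachs~\cite{ES63}.

\begin{lemma}\label{lem:graph}
There is a constant $K$ such that, for every large $N$, some connected undirected graph with $N$ vertices, maximum degree $3$, and $3N/2-O(\sqrt N)$ edges has a vertex coloring with $K$ colors and the following properties.
\begin{enumerate}
\item[(a)] The neighbors of each vertex have distinct colors.
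\item[(b)] Two non-backtracking walks of length $\gamma=\lfloor\frac12\log N\rfloor$ with the same sequence of colors start at the same vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with a cycle on $N$ vertices.
As long as two vertices of degree $2$ have distance at least $\gamma$, join them by an edge.
All cycles keep length greater than $\gamma$.
At the end, the vertices of degree $2$ lie in a ball of radius $\gamma$, so there are $O(2^\gamma)=O(\sqrt N)$ of them.
This gives the number of edges.

A color will be a pair.
Choose the first components greedily from $10$ values so that vertices at distance $1$ or $2$ receive different values.
This ensures~(a).
Choose the second components independently and uniformly from $4096$ values.

Consider non-backtracking walks $v_0,\dots,v_\gamma$ and $v_0',\dots,v_\gamma'$ with $v_0\ne v_0'$ whose first components agree.
If $v_i=v_i'$ for some $i\ge1$, then $v_{i-1}$ and $v_{i-1}'$ are neighbors of one vertex with the same first component, and so they are equal.
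Hence $v_i\ne v_i'$ for all $i$.
Moreover $v_0,\dots,v_\gamma$ are distinct, as there is no cycle of length at most $\gamma$.
The pairs $\{v_i,v_i'\}$ therefore form a graph with at least $\gamma+1$ vertices, none of them isolated.
A spanning forest of it has at least $(\gamma+1)/2$ edges.
So the second components of the two walks agree with probability at most $64^{-(\gamma+1)}$.
Since $N<4^{\gamma+1}$, the number of pairs of walks is at most $(N2^{\gamma+1})^2<64^{\gamma+1}$.
Thus some choice satisfies~(b).
\end{proof}

\begin{theorem}[Binary Lower Bound]\label{thm:binary}
For every large $n$, some DFA over $\{0,1\}$ with at most $n$ states accepts a language $L$ with $\var(L)=\Omega(n)$.
\end{theorem}
\begin{proof}
Take the graph of Lemma~\ref{lem:graph} with colors $1,\dots,K$, and fix a vertex $s$.
A step to a vertex of color $i$ will be encoded by $0^i1$.
The states are triples $(u,v,i)$ with $0\le i\le K$, where either $u$ and $v$ are adjacent or $(u,v)=(\bot,s)$.
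We say that such a state is \emph{located} at $v$.
The initial state is $(\bot,s,0)$.
The letter $0$ leads from $(u,v,i)$ to $(u,v,i+1)$ if $i<K$.
The letter $1$ leads to $(v,v',0)$ if $v$ has a neighbor $v'\ne u$ of color $i$.
By Lemma~\ref{lem:graph}(a), this is deterministic.
We keep the reachable states and make them all final.
Each vertex is the location of $O(1)$ states, so we can choose $N=\Theta(n)$ such that the completed DFA has at most $n$ states.

Let $m=(K+1)(\gamma+2)$.
A readable word has no $K+1$ consecutive zeros, so a readable word of length $m$ contains at least $\gamma+2$ ones.
Reading it from a state located at $v_0$ traces a non-backtracking walk that begins with $v_0,v_1,\dots,v_{\gamma+2}$.
The word determines the colors of $v_2,\dots,v_{\gamma+2}$, and hence, by Lemma~\ref{lem:graph}(b), the vertex $v_2$.
Two $m$-confusable states are thus located within distance $4$ of each other.
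So Lemma~\ref{lem:feedback} applies with $\kappa=O(1)$, and some set of $O(\var(L))$ states meets all cycles of the DFA.
Let $J$ be the set of their locations.

Every cycle of the graph can be reached from $s$ along a shortest path and then followed forever without backtracking.
This gives a cycle of the DFA whose states are all located on the given cycle.
Hence deleting $J$ from the graph leaves a forest.
A forest has fewer than $N$ edges, and the deletion removes at most $3|J|$ edges.
Therefore $3|J|\ge N/2-O(\sqrt N)$, and $\var(L)=\Omega(N)=\Omega(n)$.
\end{proof}

Together with the textbook conversion, this shows that the worst case is $\Theta(n)$, for DFAs and for NFAs, over every fixed alphabet with at least two letters.
The bound of~\cite{DPS02} was smaller by a factor of order $\log n$.

\section{Applications}\label{sec:applications}

Our bounds determine the cost of two further conversions.

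\subsection{Regular expressions}

A regular expression with $n$ occurrences of letters has an equivalent NFA with $n+1$ states, its position automaton.
So Theorem~\ref{thm:upper} applies to unary expressions.
On the other hand, the union of the expressions $(a^p)^*$ over $p\in\cP$, written out in full, has $O(G^2/\log G)$ letters and describes $U_G\cup\{0\}$.
By Proposition~\ref{prop:primes}, converting a unary regular expression with $n$ letters into Chomsky normal form therefore takes $\Theta(\sqrt{n/\log n})$ variables in the worst case.

\subsection{Pushdown automata}

Consider pushdown automata with one state that accept by empty stack.
Each move reads at most one letter and replaces the top stack symbol by at most two symbols.
Such an automaton is a grammar whose variables are the stack symbols, and whose right-hand sides consist of at most one letter followed by at most two variables.
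Every grammar in Chomsky normal form is of this kind.
Conversely, one new variable for each pair of a letter and a stack symbol shortens all right-hand sides to length at most two.
Over a fixed alphabet, the least number of stack symbols for a language $L$ is thus $\Theta(\var(L))$.
Hence simulating an NFA with $n$ states takes, in the worst case, $\Theta(\sqrt{n/\log n})$ stack symbols over one letter and $\Theta(n)$ stack symbols over two or more letters.

\end{document}
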